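\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumitem}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\tE}{\tilde{\mathcal{E}}}
\newcommand{\one}{\mathbf{1}}

\title{\textbf{Which Information Validates the Prior?\\ An Exact Comparison of Experiments and Applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Kartik, Lee, and Suen showed that, under monotonicity assumptions, Anne expects a Blackwell improvement of an experiment to move Bob's posterior mean toward her prior mean. They asked whether a weaker comparison would do. I identify the weakest one, with no assumption on either experiment. It requires one experiment's advantage in mutual information to shrink whenever background information improves in Lehmann's sense. With two states it is the ``less noisy'' order of information theory. Among monotone experiments, Lehmann's order is sufficient, and it is necessary and sufficient for a stochastic-dominance version of the result. The exact comparison cannot be verified on subsets of the states or on any non-dense set of priors, and deciding it is coNP-hard.
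\end{abstract}

\section{Introduction}

People who disagree often want more evidence, each being confident that it will bring the other around. For Bayesians with different priors, that confidence is a prediction about someone else's posterior. Suppose two sources of evidence are available. When should a person expect the first to bring the other party further around than the second?

\citet{KLS}, hereafter KLS, give a sufficient condition. Let Anne's prior be below Bob's in the likelihood-ratio order, and let experiments $\cE$ and $\tE$ have the monotone likelihood-ratio property (MLRP). If $\cE$ is more informative than $\tE$ in the sense of \citet{Bl}, then Anne's forecast of Bob's posterior mean is lower under $\cE$, and so nearer to her own prior mean. KLS call this \emph{information validates the prior} (IVP). They leave open whether a less demanding comparison of experiments suffices. The closest extension that I know of, by \citet{EOSV}, adds a decision problem but keeps Blackwell's comparison. This paper answers the question.

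\paragraph{The validation order.} Say that $\cE$ \emph{validates more} than $\tE$ if the conclusion of IVP holds for all ordered priors and all increasing valuations of the states. Theorem \ref{t:exact} characterizes this relation for arbitrary experiments, in terms that involve only one agent. The extra Shannon information that $\cE$ provides over $\tE$ must fall whenever the agent's background information becomes more accurate in the sense of \citet{Le}. With two states this is the \emph{less noisy} order of \citet{KM}, which is strictly weaker than Blackwell's.

\paragraph{Accuracy.} Theorem \ref{t:lehmann} shows that Blackwell's order can be replaced by Lehmann's in the KLS theorem, and that the conclusion can be strengthened at the same time. As Anne sees it, Bob's posterior mean falls in the sense of second-order stochastic dominance. For this stronger conclusion, Lehmann's order is also necessary.

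\paragraph{No simpler test.} One might hope that the validation order, like Lehmann's, can be checked a few states at a time. Theorem \ref{t:hard} shows that it cannot, even among MLRP-experiments. The ranking of two such experiments can vary with the prior in an essentially arbitrary way, and deciding whether one validates more is coNP-hard.

\paragraph{Applications.} Section \ref{s:app} extends KLS's comparative statics for voluntary testing and costly signaling to the weaker comparisons.

\section{When Information Validates the Prior}

The states are $\Omega=\{1,\dots,L\}$, with $L\ge2$. An experiment $\cE$ gives a distribution $P_i$ of a signal $s$ in each state $i$, on a standard Borel space. Write $p(s)=(p_1(s),\dots,p_L(s))$ for the vector of densities. For nonnegative vectors, $x\le_{LR}y$ means that $x_iy_j\ge x_jy_i$ whenever $i<j$. An \emph{MLRP-experiment} is one whose signals can be totally ordered so that $p(s)$ is $\le_{LR}$-increasing. Monotonicity is always meant weakly.

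Anne and Bob have priors $\beta_A$ and $\beta_B$. All priors have full support. An increasing function $h:\Omega\to\R$ assigns values to the states.\footnote{The numbers $h_i$ are the real-valued states of KLS, who also note that their result covers every increasing $h$. I impose all ordering conditions on the labels $i$.} The prior means of $h$ are $m_A,m_B$, and its posterior means are $m_A^s,m_B^s$. Experiment $\cE$ \emph{validates more} than $\tE$ if, for all $\beta_A\le_{LR}\beta_B$ and all increasing $h$,
\begin{equation}\label{e:ivp}
\E_A^{\cE}[m_B^s]\le\E_A^{\tE}[m_B^{\tilde s}]
\qquad\text{and}\qquad
\E_B^{\cE}[m_A^s]\ge\E_B^{\tE}[m_A^{\tilde s}].
\end{equation}
Every signal preserves the order of the two beliefs, so $m_A^s\le m_B^s$. Thus \eqref{e:ivp} also says that each agent expects a smaller disagreement $|m_B^s-m_A^s|$ under $\cE$.

\subsection{The exact comparison}

I need three notions. First, for a prior $\beta$ with posterior $\beta^s$, and cutoffs $1\le k\le l<L$, the \emph{confusion} of $\cE$ is
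\[
C^{\cE}_{kl}(\beta)\equiv\E_\beta\big[\beta^s(\omega\le k)\,\beta^s(\omega>l)\big]
=\int\frac{\big(\sum_{i\le k}\beta_ip_i\big)\big(\sum_{j>l}\beta_jp_j\big)}{\beta\cdot p}.
\]
It is the probability that the state is at most $k$ while a draw from the posterior exceeds $l$. With $0/0=0$, the integral defines a continuous function on $\R^L_+$ that is homogeneous of degree one.

Second, $\cE$ is \emph{more accurate} than $\tE$ if, for every $i<L$, it is Blackwell more informative when the states are restricted to $\{i,i+1\}$. Among MLRP-experiments this is Lehmann's order; see \citet{Je} for its characterization through pairs of states.

Third, a \emph{background signal} is the outcome of an MLRP-experiment with finitely many signals, each having positive probability in every state. Given the state, it is independent of $s$ and $\tilde s$. Write $I(\omega;s\mid z)$ for conditional mutual information.

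\begin{theorem}\label{t:exact}
For arbitrary experiments $\cE$ and $\tE$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cE$ validates more than $\tE$.
\item $C_{kl}^{\cE}(\beta)\le C_{kl}^{\tE}(\beta)$ for every prior $\beta$ and all $k\le l$.
\item For every prior, and all background signals $z$ and $\tilde z$ with $z$ more accurate than $\tilde z$,
\[
I(\omega;s\mid z)-I(\omega;\tilde s\mid z)\ \le\ I(\omega;s\mid\tilde z)-I(\omega;\tilde s\mid\tilde z).
\]
\end{enumerate}
\end{theorem}

The proofs of the theorems are in Appendix \ref{s:proofs}. The equivalence of (a) and (b) comes from an identity. With $\rho_i\equiv\beta_A(i)/\beta_B(i)$,
\begin{equation}\label{e:id}
\E_A^{\cE}[m_B^s]-m_A=\sum_{k,l=1}^{L-1}(\rho_k-\rho_{k+1})(h_{l+1}-h_l)\,C^{\cE}_{k\wedge l,\,k\vee l}(\beta_B).
\end{equation}
The disagreement that Anne expects to survive is therefore a weighted sum of Bob's confusions.

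Condition (c) involves no disagreement. The quantity $I(\omega;s\mid z)$ is the value of $s$ to a forecaster who already knows $z$ and is paid by the logarithmic scoring rule. So $\cE$ validates more exactly when the premium that this forecaster would pay for $\cE$ over $\tE$ falls as her other information becomes more accurate.

\citet{KM} call $\cE$ \emph{less noisy} than $\tE$ if $I(u;s)\ge I(u;\tilde s)$ for every random variable $u$ that is independent of the signals given the state, whatever the joint law of $(u,\omega)$. Since $I(u;s)=I(\omega;s)-I(\omega;s\mid u)$, this says that $I(\omega;s)-I(\omega;\tilde s)$ is concave in the prior \citep{vD}. It is thus condition (c) with arbitrary Blackwell-ranked backgrounds in place of Lehmann-ranked ones. With two states, every experiment has the MLRP and accuracy is Blackwell's order, so (c) is that same concavity. Hence:

\begin{corollary}\label{c:binary}
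With two states, $\cE$ validates more than $\tE$ if and only if it is less noisy.
\end{corollary}

Condition (b) is then a form of the $\chi^2$ criterion of \citet{MP}. The following pair is familiar in information theory.

\begin{example}\label{x:binary}
There are two states. Experiment $\tE$ reports the state correctly with probability $q\in(1/2,1)$. Experiment $\cE$ reveals it with probability $r$ and is otherwise silent. Blackwell's comparison requires $r\ge2q-1$. If $a$ is the probability of a high report under $\tE$, then
\[
C_{11}^{\cE}(\beta)=\beta_1\beta_2(1-r),\qquad C_{11}^{\tE}(\beta)=\beta_1\beta_2\frac{q(1-q)}{a(1-a)}.
\]
The binding case is $a=1/2$, so $\cE$ validates more if and only if $r\ge(2q-1)^2$. For $q=0.6$, the threshold drops from $0.2$ to $0.04$.
\end{example}

Like the less noisy order, validation survives the pooling of evidence.

\begin{corollary}\label{c:product}
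If $\cE_t$ validates more than $\tE_t$ for $t=1,\dots,n$, then conditionally independent draws from $\cE_1,\dots,\cE_n$ validate more than such draws from $\tE_1,\dots,\tE_n$.
\end{corollary}

\begin{proof}
Pooling $\cE$ with an experiment that has densities $q(z)$ gives the confusion $\int C^{\cE}_{kl}(\beta_1q_1(z),\dots,\beta_Lq_L(z))\,\mathrm dz$. Condition (b) extends to all of $\R_+^L$ by homogeneity and continuity. Now replace the experiments one at a time.
\end{proof}

\subsection{Accuracy}

The next result gives a sufficient condition for validation that is easy to check, and identifies exactly what that condition delivers.

\begin{theorem}\label{t:lehmann}
Let $\cE$ be an MLRP-experiment and $\tE$ any experiment. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\cE$ is more accurate than $\tE$.
\item For all $\beta_A\le_{LR}\beta_B$, all increasing $h$, and all increasing concave $V:\R\to\R$,
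\[
\E_A^{\cE}[V(m_B^s)]\le\E_A^{\tE}[V(m_B^{\tilde s})].
\]
\item For all $\beta_A\le_{LR}\beta_B$, all increasing $h$, and all increasing convex $V:\R\to\R$,
\[
\E_B^{\cE}[V(m_A^s)]\ge\E_B^{\tE}[V(m_A^{\tilde s})].
\]
\end{enumerate}
In particular, if $\cE$ is more accurate than $\tE$, then it validates more.
\end{theorem}

Suppose both experiments have the MLRP and $\cE$ is more accurate. Apply the theorem also to $\tE$ and an uninformative experiment, and use \eqref{e:id}. This yields
\[
m_A\le\E_A^{\cE}[m_B^s]\le\E_A^{\tE}[m_B^{\tilde s}]\le m_B,
\]
and symmetrically for Bob. That is the KLS theorem, with Lehmann's order in place of Blackwell's. By Corollary \ref{c:product}, the middle inequality also holds for collections of such signals, which typically lack the MLRP.

\begin{example}
There are three states and two pass/fail tests. The passing probabilities are $(0.1,0.5,0.9)$ under $\cE$ and $(0.4,0.5,0.7)$ under $\tE$. The maps $x\mapsto0.375+0.25x$ and $x\mapsto0.25+0.5x$ garble $\cE$ into $\tE$ on the two adjacent pairs of states. So $\cE$ is more accurate and validates more. It is not Blackwell more informative, nor even less noisy: only $\tE$ distinguishes state $2$ from an even mixture of states $1$ and $3$.
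\end{example}

Conversely, Example 1 of KLS is a non-MLRP experiment that fails to validate more than an uninformative one. With three or more states, therefore, neither of the validation and less noisy orders implies the other.

When the priors coincide, part (b) compares posterior means in the convex order. The link between that comparison and Lehmann's order is known for MLRP-experiments \citep{Chi,CK}; see also \citet{AL} and \citet{GP}. Theorem \ref{t:lehmann} adds the comparison under a \emph{different} agent's prior. KLS note the implication for concave payoffs under Blackwell's order in their conclusion.

\subsection{No simpler test}

Example \ref{x:binary} shows that accuracy is not necessary for validation. Is there some other criterion that is as simple as accuracy but exact? Call an experiment \emph{regular} if it has the MLRP and finitely many signals, each with positive probability in every state.

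\begin{theorem}\label{t:hard}\leavevmode
\begin{enumerate}[label=(\alph*)]
\item Let $K$ and $\tilde K$ be disjoint closed subsets of $\Delta\Omega$. There are regular experiments $\cE$ and $\tE$ such that, for all distinct $\beta_A\le_{LR}\beta_B$ and all nonconstant increasing $h$,
\[
\E_A^{\cE}[m_B^s]<\E_A^{\tE}[m_B^{\tilde s}]\ \text{ if }\beta_B\in K,
\qquad
\E_A^{\cE}[m_B^s]>\E_A^{\tE}[m_B^{\tilde s}]\ \text{ if }\beta_B\in\tilde K.
\]
\item Given two regular experiments with rational probabilities, and with $L$ part of the input, it is coNP-hard to decide whether the first validates more than the second.
\end{enumerate}
\end{theorem}

Part (a) shows that the quantifier over priors in Theorem \ref{t:exact}(b) cannot be reduced. Checking a dense set of priors suffices, by continuity. Checking any other set does not: let $K$ be its closure and $\tilde K$ a single prior outside it.

Next let $\tilde K$ consist of the uniform prior, and let $K$ be the complement of a small open ball around it. By continuity, the confusion inequalities then hold on the whole boundary of $\Delta\Omega$. So for every $L\ge3$ there are MLRP-experiments such that $\cE$ validates more than $\tE$ on every proper subset of the states, but not on $\Omega$.

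Part (b) rules out any polynomial-time criterion unless $\mathrm P=\mathrm{NP}$. Accuracy, by contrast, only requires comparing $L-1$ pairs of piecewise linear power curves.

\section{Voluntary Testing and Costly Signaling}\label{s:app}

KLS apply IVP to two games. I take their equilibrium analysis as given and use the numbering of their arXiv version.

\paragraph{Voluntary testing.} A privately informed seller may pay to take an MLRP test, and then receives the market's posterior mean of his quality. In equilibrium, the types above a cutoff are tested. The cutoff type's belief is likelihood-ratio dominated by the market's belief about those who take the test, so he plays the role of Anne. The proof of KLS's Proposition 1 uses Blackwell's order only to obtain \eqref{e:ivp} for these two beliefs. Its conclusion therefore holds for the validation order. Switching to an MLRP test that validates more, and in particular to a more accurate one, raises the smallest and largest equilibrium cutoffs.

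\paragraph{Costly signaling.} The state is binary, and a sender of type $t$ assigns probability $t$ to the high state. His costly report gives the receiver an interim belief $\pi$, which she updates to $\beta(s;\pi)$ after seeing an outside signal. By Bayes rule, $\partial\beta/\partial\pi=\beta(1-\beta)/[\pi(1-\pi)]$. For $t\in(0,1)$, the sender's marginal benefit from exaggeration in a separating equilibrium is thus
\[
\frac{\partial}{\partial\pi}\E_t[\beta(s;\pi)]\Big|_{\pi=t}=\frac{C_{11}^{\cE}(1-t,t)}{t(1-t)}.
\]
By Theorem \ref{t:exact} and Corollary \ref{c:binary}, this benefit falls for every type \emph{if and only if} the outside signal becomes less noisy. KLS's Proposition 2 is deduced from such a fall alone. So a less noisy outside signal lowers every type's signaling cost in the least-cost separating equilibrium.

\section{Conclusion}

IVP does not need Blackwell's order. For expected posterior means, the exact requirement is a monotone counterpart of the less noisy order. For their distributions, when the better experiment has the MLRP, it is Lehmann's order. The second requirement is easy to verify and the first is not, which makes accuracy the natural hypothesis in applications with many states. Throughout, I have kept KLS's finite state space and likelihood-ratio ordered priors.

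\appendix
\numberwithin{equation}{section}
\numberwithin{lemma}{section}

\section{Proofs}\label{s:proofs}

For a general experiment, take $\sum_iP_i$ as the reference measure, so that $\sum_ip_i(s)=1$. A \emph{test} is a measurable function $\varphi$ from signals to $[0,1]$, and $P_i\varphi$ is its expectation in state $i$. I use the two-state theorem of \citet{Bl}, by which the following are equivalent:
\begin{itemize}
\item $(P_i,P_{i+1})$ is more informative than $(\tilde P_i,\tilde P_{i+1})$;
\item every test of $\tE$ is matched by a test of $\cE$ with the same expectations in states $i$ and $i+1$;
\item $\int(p_{i+1}-cp_i)^+\ge\int(\tilde p_{i+1}-c\tilde p_i)^+$ for all $c>0$.
\end{itemize}

\subsection{Proof of Theorem \ref{t:exact}}

For $x\in\R^L$, let $x_{\le k}$ and $x_{>l}$ be the vectors that keep the indicated coordinates and set the others to zero. The following lemma is a second-order version of the criterion of \citet{CK} for Lehmann monotonicity. The perturbation used for necessity is their ``reverse signal replacement.'' I give a self-contained proof.

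\begin{lemma}\label{l:hess}
Let $W:\R_{++}^L\to\R$ be $C^2$ and homogeneous of degree one. For a prior $\pi$ and a background signal with probabilities $q_i(z)$, put $\mathcal W\equiv\sum_zW(\pi_1q_1(z),\dots,\pi_Lq_L(z))$. Then $\mathcal W$ increases with the accuracy of the background signal, for every $\pi$, if and only if
\begin{equation}\label{e:H}
\nabla^2W(x)[x_{\le k},x_{>l}]\le0\qquad\text{for all }x\in\R^L_{++}\text{ and }k\le l.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Necessity.} Fix $x$, $k\le l$, $\delta>0$ and $\epsilon\in[0,1)$. Let $\pi$ be proportional to $2x+\delta x_{>l}$. Consider the binary signal whose high realization has probability $(1-\epsilon)/2$ in states $i\le k$, probability $1/2$ in states $k<i\le l$, and probability $(1+\delta)/(2+\delta)$ in states $i>l$. It has the MLRP.

This signal is more accurate than its version with $\epsilon=0$. On adjacent pairs other than $\{k,k+1\}$, the two versions are identical or both uninformative. On $\{k,k+1\}$, the version with $\epsilon=0$ is obtained by replacing the signal, with a suitable probability, by an independent draw from its distribution in state $k+1$. Hence
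\[
W(x+\epsilon x_{\le k})+W(x+\delta x_{>l}-\epsilon x_{\le k})\ge W(x)+W(x+\delta x_{>l}).
\]
Differentiating at $\epsilon=0$ gives $[\nabla W(x)-\nabla W(x+\delta x_{>l})]\cdot x_{\le k}\ge0$. Divide by $\delta$ and let $\delta\to0$.

\emph{Sufficiency.} Rescaling coordinates preserves \eqref{e:H}, so absorb $\pi$ into $W$. Spread the realizations of the background signal, in order, uniformly over consecutive subintervals of $[0,1]$. Its distribution functions $F_i$ are then piecewise linear increasing bijections of $[0,1]$, and
\[
\mathcal W=\int_0^1W(F_1',\dots,F_L').
\]
All derivatives of such maps are right derivatives. By the MLRP, $R_i\equiv F_{i+1}\circ F_i^{-1}$ is convex. Conversely, any convex piecewise linear increasing bijections $R_1,\dots,R_{L-1}$ define a background signal through $F_1=\mathrm{id}$ and $F_{i+1}=R_i\circ F_i$. By homogeneity, $\mathcal W$ depends only on the $R_i$.

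By the Neyman--Pearson lemma, $R_i(u)$ is the least expectation in state $i+1$ of a test with expectation $u$ in state $i$. A more accurate signal therefore has every $R_i$ pointwise lower. So it suffices to show that $\mathcal W$ rises when a single $R_k$ is lowered from $\tilde R$ to $R\le\tilde R$.

Put $a_i\equiv(F_i\circ F_k^{-1})'$ for $i\le k$ and $b_j\equiv(F_j\circ F_{k+1}^{-1})'$ for $j>k$. These functions do not depend on $R_k$. They satisfy $a_k=b_{k+1}=1$, and the ratios $a_{i+1}/a_i$ and $b_{j+1}/b_j$ are increasing. Changing variables,
\[
\mathcal W=\int_0^1\Lambda\big(u,R_k(u),R_k'(u)\big)\,\mathrm du,\qquad\text{where }\Lambda(u,v,r)\equiv W\big(a(u),rb(v)\big).
\]
Let $\Phi(x)\equiv\nabla W(x)\cdot x_{\le k}$ and $\Theta(x)\equiv\nabla W(x)\cdot x_{>k}$, and define
\[
\phi(u,v,r)\equiv\Phi\big(a(u),rb(v)\big),\qquad\psi(u,v,r)\equiv\Theta\big(a(u)/r,b(v)\big).
\]
Homogeneity gives $\psi=\partial\Lambda/\partial r$ and $\Lambda=\phi+r\psi$.

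By \eqref{e:H}, scaling up all coordinates above $l$ by a common factor lowers $\Phi$ whenever $l\ge k$. Raising $v$ or $r$ is a composition of such scalings, so $\phi$ is decreasing in $v$ and $r$. Likewise, scaling up all coordinates at or below $k'$ lowers $\Theta$ whenever $k'\le k$. Lowering $u$ or $r$ is a composition of these scalings, so $\psi$ is increasing in $u$ and $r$. In particular, $\Lambda$ is convex in $r$.

Now set
\[
\alpha(u)\equiv\phi\big(u,\tilde R(u),\tilde R'(u)\big),\qquad
\gamma(v)\equiv\psi\big(\tilde R^{-1}(v),v,\tilde R'(\tilde R^{-1}(v))\big).
\]
Take any $v\le\tilde R(u)$ and $r>0$, and let $r^*\equiv\tilde R'(u)$. Then $\tilde R^{-1}(v)\le u$, and so $\tilde R'(\tilde R^{-1}(v))\le r^*$ because $\tilde R$ is convex. Convexity in $r$ and the monotonicity of $\phi$ and $\psi$ give
\[
\Lambda(u,v,r)\ge\phi(u,v,r^*)+r\psi(u,v,r^*)\ge\alpha(u)+r\gamma(v),
\]
with equality when $v=\tilde R(u)$ and $r=r^*$. Therefore
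\[
\int_0^1\Lambda(u,R,R')\,\mathrm du\ \ge\ \int_0^1\alpha+\int_0^1\gamma\ =\ \int_0^1\Lambda(u,\tilde R,\tilde R')\,\mathrm du.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:exact}]
\emph{(a)$\iff$(b).} For any bounded function $f$ of the signal,
\begin{equation}\label{e:change}
\E_A[f(s)]=\E_B[\rho_\omega f(s)]=\E_B\big[\E_B[\rho\mid s]\,f(s)\big].
\end{equation}
This is the change of measure used by \citet{AC}. Taking $f(s)=m_B^s$ and using $m_A=\E_B[\rho h]$,
\[
\E_A[m_B^s]-m_A=-\E_B\big[\mathrm{Cov}_B(\rho,h\mid s)\big].
\]
Expand $\rho$ and $h$ in the indicators $\one_{\omega>k}$. The posterior covariance of $\one_{\omega>k}$ and $\one_{\omega>l}$ is $\beta_B^s(\omega\le k\wedge l)\,\beta_B^s(\omega>k\vee l)$. This proves \eqref{e:id}, for any two priors.

If $\beta_A\le_{LR}\beta_B$, the weights in \eqref{e:id} are nonnegative, so (b) gives the first inequality in \eqref{e:ivp}. When the agents are exchanged, the weights are nonpositive, so (b) gives the second. Conversely, take $\beta_B=\beta$, $\rho\propto1+\one_{\omega\le k}$ and $h=\one_{\omega>l}$. Only one term of \eqref{e:id} remains. So the first inequality in \eqref{e:ivp}, on its own, implies (b).

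\emph{(b)$\iff$(c).} For $x\in\R_{++}^L$, let $|x|\equiv\sum_ix_i$. Let $J^{\cE}(x)$ be $|x|$ times the mutual information $I(\omega;s)$ under the prior $x/|x|$. Then
\[
J^{\cE}(x)=|x|\log|x|+\sum_ix_i\int p_i\log p_i-\int(x\cdot p)\log(x\cdot p).
\]
The reference measure is finite and $\min_ix_i\le x\cdot p\le\max_ix_i$. So $J^{\cE}$ is smooth, with second derivatives $1/|x|-\int p_ip_j/(x\cdot p)$. The function $W\equiv J^{\tE}-J^{\cE}$ is therefore smooth and homogeneous of degree one, and
\[
\nabla^2W(x)[x_{\le k},x_{>l}]=C_{kl}^{\cE}(x)-C_{kl}^{\tE}(x).
\]
For this $W$, conditional independence gives $\mathcal W=I(\omega;\tilde s\mid z)-I(\omega;s\mid z)$. Lemma \ref{l:hess} completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{t:lehmann}}

Let $\tau(s)\equiv\sum_ii\,p_i(s)$. The probability vectors $p(s)$ form a $\le_{LR}$-chain, and distinct members of such a chain have strictly ordered means. So $\tau(s)\le\tau(s')$ implies $p(s)\le_{LR}p(s')$. In particular, the posterior mean of any increasing function of the state is an increasing function of $\tau$.

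\begin{lemma}\label{l:cx}
If the MLRP-experiment $\cE$ is more accurate than $\tE$, then for every prior $\beta$ and increasing $f$, $\E_\beta[f\mid s]$ dominates $\E_\beta[f\mid\tilde s]$ in the convex order.
\end{lemma}

\begin{proof}
Fix a state $k$ and a test $\tilde\varphi$ of $\tE$ with $e_i\equiv\tilde P_i\tilde\varphi\in(0,1)$ for all $i$. Choose a threshold test $\varphi=\one_{\tau>t}+\theta\one_{\tau=t}$ with $P_k\varphi=e_k$. I claim that
\begin{equation}\label{e:cross}
P_i\varphi\ge e_i\ \text{ for }i\ge k,\qquad P_i\varphi\le e_i\ \text{ for }i\le k.
\end{equation}
Suppose $P_i\varphi\ge e_i$. Since $e_i>0$, the number
\[
c\equiv\inf\{p_{i+1}(s)/p_i(s):\varphi(s)>0,\ p_i(s)>0\}
\]
is finite. We have $p_{i+1}\ge cp_i$ where $\varphi>0$ and, by the MLRP, $p_{i+1}\le cp_i$ where $\varphi<1$. By accuracy, some test $\varphi'$ of $\cE$ has expectations $e_i$ and $e_{i+1}$ in states $i$ and $i+1$. From $\int(\varphi-\varphi')(p_{i+1}-cp_i)\ge0$ we obtain
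\[
P_{i+1}\varphi-e_{i+1}\ge c\,(P_i\varphi-e_i)\ge0.
\]
Induction proves the first half of \eqref{e:cross}. The second half follows by reversing the orders of states and signals and using $1-\varphi$.

Given $y\in\R$, put $w_i\equiv\beta_i(f_i-y)$. Choose $k$ so that $w_i\le0$ for $i<k$ and $w_i\ge0$ for $i>k$. By \eqref{e:cross},
\[
\sum_iw_i\tilde P_i\tilde\varphi\le\sum_iw_iP_i\varphi\le\int(w\cdot p)^+=\E_\beta\big[(\E_\beta[f\mid s]-y)^+\big].
\]
The supremum of the left side over the admissible $\tilde\varphi$ is $\int(w\cdot\tilde p)^+=\E_\beta[(\E_\beta[f\mid\tilde s]-y)^+]$. The two posterior means have the same expectation, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:lehmann}]
\emph{(a)$\implies$(b).} Work under Bob's prior. Put $X\equiv\E_B[\rho\mid s]$ and $Y\equiv m_B^s$, and define $\tilde X,\tilde Y$ likewise. Let $x,\tilde x$ be the decreasing rearrangements of $X,\tilde X$ on $(0,1)$. Let $y,\tilde y$ be the increasing rearrangements of $Y,\tilde Y$.

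Since $X$ is decreasing in $\tau$ and $Y$ is increasing in $\tau$, \eqref{e:change} gives
\[
\E_A^{\cE}[V(m_B^s)]=\int_0^1xV(y).
\]
For $\tE$, \eqref{e:change} and the Hardy--Littlewood rearrangement inequality give
\[
\E_A^{\tE}[V(m_B^{\tilde s})]\ge\int_0^1\tilde xV(\tilde y).
\]
Apply Lemma \ref{l:cx} to $-\rho$ and to $h$. In terms of quantiles, it says that
\[
\int_0^t(x-\tilde x)\ge0\qquad\text{and}\qquad\int_0^t(y-\tilde y)\le0
\]
for all $t$, with equality at $t=1$. Let $V'$ be the right derivative of $V$. Concavity gives
\[
\int_0^1xV(y)-\int_0^1\tilde xV(\tilde y)\le\int_0^1(x-\tilde x)V(y)+\int_0^1\tilde xV'(\tilde y)(y-\tilde y).
\]
The function $V(y)$ is bounded and increasing. The function $\tilde xV'(\tilde y)$ is bounded and decreasing, being a product of nonnegative decreasing functions. Integration by parts shows that both integrals on the right are nonpositive.

\emph{(b)$\implies$(a).} Take $\beta_A=\beta_B=\beta$, $h=\one_{\omega>i}$, and $V(m)=\min\{m,c\}$ with $c\in(0,1)$. The expected posterior mean is the same under both experiments, so (b) reads
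\[
\int\Big(\sum_j\beta_j(h_j-c)p_j\Big)^+\ge\int\Big(\sum_j\beta_j(h_j-c)\tilde p_j\Big)^+.
\]
Let $\beta$ tend to the uniform distribution on $\{i,i+1\}$. This yields Blackwell's criterion for that pair of states.

\emph{(a)$\iff$(c).} Reverse the orders of states and signals, which preserves the MLRP and accuracy. Exchange the agents, and replace $h$ by $-h$ and $V(m)$ by $-V(-m)$. This turns (c) into (b).
\end{proof}

\subsection{Proof of Theorem \ref{t:hard}}

Let $\iota(v)\equiv\sum_iiv_i$, and define the compact set
\[
\Gamma\equiv\Big\{v\in\R^L:\ \sum_iv_i=0,\ \ \sum_{i>k}v_i\ge0\text{ for all }k,\ \ \iota(v)=1\Big\}.
\]
The tail sums of any $v\in\Gamma$ add up to one, so $\|v\|_1\le2$. For regular experiments and $\beta\in\Delta\Omega$, put
\[
G_\beta(v,w)\equiv\sum_s\frac{(v\cdot p(s))(w\cdot p(s))}{\beta\cdot p(s)}-\sum_{\tilde s}\frac{(v\cdot\tilde p(\tilde s))(w\cdot\tilde p(\tilde s))}{\beta\cdot\tilde p(\tilde s)}.
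\]
Take distinct $\beta_A\le_{LR}\beta_B$ and a nonconstant increasing $h$. The vectors $v\equiv\beta_B-\beta_A$ and $w\equiv(\beta_B(i)(h_i-m_B))_i$ are positive multiples of elements of $\Gamma$. Moreover, $m_B^s-m_B=w\cdot p(s)/\beta_B\cdot p(s)$, and this has mean zero under $\beta_B$. Hence
\begin{equation}\label{e:G}
\E_A^{\tE}[m_B^{\tilde s}]-\E_A^{\cE}[m_B^s]=G_{\beta_B}(v,w).
\end{equation}
The next lemma shows that the MLRP places almost no restriction on $G$.

\begin{lemma}\label{l:real}
For every polynomial $\Psi$ on $\R^L$ and every $\eta>0$, there are regular experiments and a constant $c>0$ such that
\[
\big|c\,G_\beta(v,w)-\nabla^2\Psi(\beta)[v,w]\big|\le\eta\qquad\text{for all }\beta\in\Delta\Omega\text{ and }v,w\in\Gamma.
\]
If $\Psi$ has degree at most four and the data are rational, such experiments with rational probabilities can be computed in time polynomial in $L$ and the length of the data.
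\end{lemma}

\begin{proof}
Multiply the monomials of $\Psi$ by powers of $\sum_i\beta_i$ to make it homogeneous of even degree $N\ge2$, with $N=4$ for the last claim. This does not alter $\nabla^2\Psi(\beta)[v,w]$ for the arguments in question.

\emph{Step 1: moments.} Let $Q\equiv NL^N+1$, $a_i\equiv\sum_{r=0}^Ni^rQ^r$, and $y_i(t)\equiv t^{a_i}$. For a multi-index $\alpha$ with $|\alpha|\le N$, the base-$Q$ digits of $\sum_i\alpha_ia_i$ are the power sums $\sum_i\alpha_ii^r$, $r=0,\dots,N$. These determine $\alpha$ by Newton's identities. So the $D\equiv\binom{L+N}{N}$ monomials $y^\alpha$ with $|\alpha|\le N$ are distinct powers of $t$. By Descartes' rule of signs, they are linearly independent on $T\equiv\{2,\dots,D+1\}$.

There is therefore a signed measure $\sigma$ on $T$ such that
\begin{equation}\label{e:mom}
\int y^\alpha\,\mathrm d\sigma=0\ \text{ for }|\alpha|<N,\qquad\int(\beta\cdot y)^N\,\mathrm d\sigma=\Psi(\beta)\ \text{ for all }\beta\in\R^L.
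\end{equation}
Its total mass is zero. Adding counting measure to its positive and negative parts and normalizing, write $\sigma=\kappa(\lambda-\tilde\lambda)$. Here $\kappa>0$, and $\lambda,\tilde\lambda$ are full-support distributions on $T$. By \eqref{e:mom}, they give $y$ the same mean $\bar y$.

\emph{Step 2: the experiments.} Put $\hat y\equiv y-\bar y$ and $Y\equiv(D+1)^{a_L}$. For $0<\epsilon\le1/(2Y)$ and $t\in T$, define
\[
p_i(t)\equiv\lambda(t)\big(1+\epsilon\hat y_i(t)\big),\qquad\tilde p_i(t)\equiv\tilde\lambda(t)\big(1+\epsilon\hat y_i(t)\big).
\]
On the interval $[2,D+1]$ we have $|\hat y_i|\le Y$, so $1+\epsilon\hat y_i\in[1/2,3/2]$. Thus these are positive probability distributions. Also $y_{i+1}'\ge4y_i'>0$ on that interval, because $a_{i+1}\ge a_i+2$. Hence $\log(1+\epsilon\hat y_{i+1})-\log(1+\epsilon\hat y_i)$ has a positive derivative, and both experiments have the MLRP.

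\emph{Step 3: the estimate.} Since $v$ and $w$ have coordinate sum zero,
\[
G_\beta(v,w)=\frac{\epsilon^2}{\kappa}\int\frac{(v\cdot\hat y)(w\cdot\hat y)}{1+\epsilon\beta\cdot\hat y}\,\mathrm d\sigma.
\]
Substitute
\[
\frac1{1+\xi}=\sum_{j=0}^{N-2}(-\xi)^j+\frac{(-\xi)^{N-1}}{1+\xi},\qquad\xi=\epsilon\beta\cdot\hat y.
\]
By \eqref{e:mom}, the terms with $j<N-2$ integrate to zero, and $\hat y$ may be replaced by $y$ in the term with $j=N-2$. Differentiating \eqref{e:mom} twice shows that this term integrates to $\epsilon^{N-2}\nabla^2\Psi(\beta)[v,w]/[N(N-1)]$. The remainder contributes at most $8\|\sigma\|_1Y^{N+1}\epsilon^{N-1}$ in absolute value. With $c\equiv\kappa N(N-1)\epsilon^{-N}$, the error in the lemma is thus at most $8N^2\|\sigma\|_1Y^{N+1}\epsilon$. Choose $\epsilon$ to make this at most $\eta$.

When $N=4$, both $D$ and $a_L$ are polynomial in $L$. So \eqref{e:mom} is a nonsingular rational linear system of polynomial size, whose entries have polynomially many digits. It can be solved in polynomial time, and the bounds above allow a rational $\epsilon$ with polynomially many digits.
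\end{proof}

\begin{proof}[Proof of Theorem \ref{t:hard}]
\emph{(a)} Choose a smooth function $\chi$ on $\R^L$ that equals $1$ near $K$ and $-1$ near $\tilde K$. For $v,w\in\Gamma$, the Hessian of $\chi\iota^2/2$ evaluated at $[v,w]$ equals $1$ on $K$ and $-1$ on $\tilde K$. A smooth function can be approximated by polynomials uniformly on compact sets, together with its first two derivatives. So some polynomial $\Psi$ has $\nabla^2\Psi[v,w]\ge1/2$ on $K$ and $\nabla^2\Psi[v,w]\le-1/2$ on $\tilde K$, for all $v,w\in\Gamma$. Apply Lemma \ref{l:real} with $\eta=1/4$, and then \eqref{e:G}.

\emph{(b)} I reduce from the NP-complete problem of deciding whether a graph on $n$ vertices has a clique of size $r$, where $2\le r\le n$. Let $H$ be its adjacency matrix. By \citet{MS}, the maximum of $x^\top Hx$ over probability vectors $x$ is $1-1/r^*$, where $r^*$ is the size of the largest clique.

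Take $L=2n$, and define
\[
x_j(\beta)\equiv\beta_j+\beta_{2n+1-j}\quad(j\le n),\qquad g(\beta)\equiv x(\beta)^\top Hx(\beta),\qquad d(\beta)\equiv\iota(\beta)-\tfrac{2n+1}2.
\]
Set $\delta\equiv1/[2r(r-1)]$ and $\theta\equiv1-1/r-\delta$, and define $M$ by $12M=4+32/\delta$. Consider the quartic
\[
\Psi\equiv\tfrac12d^2(\theta-g)+Md^4.
\]
For $\beta\in\Delta\Omega$ and $v,w\in\Gamma$,
\[
\nabla^2\Psi[v,w]=\theta-g-d\,\nabla g\cdot(v+w)-\tfrac12d^2\,\nabla^2g[v,w]+12Md^2,
\]
where $|\nabla g\cdot(v+w)|\le8$ and $|\nabla^2g[v,w]|\le8$. Construct $\cE$ and $\tE$ in polynomial time by Lemma \ref{l:real}, with $\eta=\delta/4$.

Suppose there is no clique of size $r$. Then $g\le1-1/(r-1)=\theta-\delta$ on $\Delta\Omega$, and so
\[
\nabla^2\Psi[v,w]\ge\delta-8|d|+32d^2/\delta\ge\delta/2.
\]
Thus $G_\beta>0$ on $\Gamma\times\Gamma$ for every $\beta$. By \eqref{e:G}, the first inequality in \eqref{e:ivp} always holds. As shown in the proof of Theorem \ref{t:exact}, this implies that $\cE$ validates more than $\tE$.

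Suppose instead that there is such a clique. Let $\beta$ be uniform on the $2r$ states $j$ and $2n+1-j$ with $j$ in the clique. Then $d=0$ and $g=\theta+\delta$, so $\nabla^2\Psi[v,w]=-\delta$. Hence $G_\beta<0$ on $\Gamma\times\Gamma$. By continuity and compactness, the same holds at nearby full-support priors. By \eqref{e:G}, $\cE$ does not validate more than $\tE$.
\end{proof}

\end{document}
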